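\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}

\begin{document}

\title{Pivots and linear sections of Grassmann varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Hansen, Johnsen and Ranestad
on the largest Krull dimension of a section of the Grassmann variety $G(l,m)$
by a linear space of given dimension. We represent the points of a section by
matrices, in generic coordinates, and read off the bound from the positions
of their pivot columns. We need no degeneration and no fixed point theorem,
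and the argument is the same for all $l$, $m$ and all fields.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Fix a field $F$ and integers $1\le l<m$, and write $G(l,m)$ for the variety
parametrizing the $l$-dimensional subspaces of $F^m$. We view it inside the
Pl\"ucker space $\PP^{k-1}$, where $k=\binom{m}{l}$.

Hansen, Johnsen and Ranestad \cite{HJR} raised and solved the following
problem: How large can the Krull dimension of $G(l,m)\cap\PP(L)$ be, if $L$ is
a $K$-dimensional subspace of $F^k$? They proved that the maximum is always
reached when $L$ is spanned by a Schubert union, that is, by a union of
Schubert cycles belonging to one flag. For $l=2$ they turned this into an
explicit formula (\cite{HJR}, Question (q3) and Theorem 7.2). We give a
simpler proof of both statements, in Theorem \ref{main} and Corollary
\ref{two}.

The proof in \cite{HJR} takes place in a second Grassmann variety, which
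parametrizes the spaces $L$. Semicontinuity of fibre dimension and properness
show that the optimal $L$ form a closed set, and Borel's Fixed Point Theorem
provides a member of this set that is stable under the triangular group. One
must then classify the stable subspaces, and determine their intersections
with $G(l,m)$. We know of no other proof for general $l$. For $l=2$ the finer
problem of counting points over a finite field is treated in \cite{GJPP}, on
the basis of a formula from Patil's thesis. For related problems about
exterior powers, explicit sequences of limits have been used in place of the
fixed point theorem, see \cite{W} and \cite{BGW}. In our situation this would
still leave semicontinuity and the study of the limit to be dealt with.

We use none of these steps. We keep $L$ fixed, represent the points of its
section by $(l\times m)$-matrices in generic coordinates, and record which
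$l$-tuples of pivot columns occur. There are at most $K$ such tuples, since
points with different pivots are linearly independent. One of the tuples is
large, since a $d$-dimensional projective variety meets the intersection of
any $d$ hyperplanes. Finally, every tuple below this one also occurs, since a
pivot can be moved to the left by interchanging two columns. These three
observations give the sharp bound.

Two of the devices are borrowed from other subjects. Permuting the columns of
a matrix with algebraically independent entries, in order to show that a
family of sets is shifted, is an idea from Kalai's algebraic shifting; see
\cite{BK}, Section 3, and \cite{K}. We apply it to the pivots of single
points, rather than to the initial monomials of a subspace of an exterior
power. The hyperplanes we use are given by the rank sums that serve as a
system of parameters for an algebra with straightening law \cite{DEP}. No
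result from either theory is needed. The concavity argument in Corollary
\ref{two} is that of \cite{HJR}, and we repeat it for completeness.

In Section \ref{basic} we set up notation, and verify the few standard facts
we need about pivots and Schubert cycles.

In Section \ref{pivots} we prove the three observations above.

In Section \ref{Krull} we deduce the theorem, and evaluate the bound for
$l=2$.

\section{Basic Description of the Grid}
\label{basic}

The Pl\"ucker coordinates are indexed by the grid
$$\Gamma=\{\alpha=(a_1,\ldots,a_l)\in\ZZ^l \mid 1\le a_1<\cdots<a_l\le m\}.$$
We write $\beta\le\alpha$ if $b_i\le a_i$ for all $i$, and we call
$|\alpha|=\sum_i(a_i-i)$ the {\it level} of $\alpha$. Levels lie between $0$
and $\delta=l(m-l)$.

\begin{defn} \label{cost}
Let $G_\alpha=\{\beta\in\Gamma \mid \beta\le\alpha\}$, and for
$0\le d\le\delta$ set
$$C(d)=\min\{\#G_\alpha \mid \alpha\in\Gamma,\ |\alpha|=d\}.$$
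As in \cite{HJR}, a set $J\subset\Gamma$ is called {\it Borel fixed} if
$G_\alpha\subset J$ for all $\alpha\in J$.
\end{defn}

Despite the name, this is a purely combinatorial condition. By a {\it step}
we mean lowering one entry of a grid point by $1$, so that the result is again
a grid point. Suppose $\beta<\alpha$, and let $i$ be the first index with
$b_i<a_i$. Then lowering $a_i$ is a step, and the result is still $\ge\beta$.
Thus every point of $G_\alpha$ is reached from $\alpha$ by steps. It follows
that a set closed under steps is Borel fixed, and that $G_\alpha$ has a point
on each of the levels $0,1,\ldots,|\alpha|$.

Let $N$ be an $(l\times m)$-matrix of rank $l$ over some field. Denote by
$X_\beta(N)$ its minor on the columns $b_1,\ldots,b_l$, and by
$X(N)=(X_\beta(N))_{\beta\in\Gamma}$ its Pl\"ucker vector. A column of $N$ is
a {\it pivot} if it is not in the span of the columns to its left. The
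positions of the pivots form a point $\pi(N)\in\Gamma$. If $\alpha=\pi(N)$,
then
\begin{equation} \label{triangular}
X_\alpha(N)\ne0, \qquad\text{and}\qquad
X_\beta(N)=0 \quad\text{unless } \beta\ge\alpha.
\end{equation}
Indeed, the pivots are linearly independent, while if $b_i<a_i$, then the $i$
columns $b_1,\ldots,b_i$ lie in the span of the first $i-1$ pivots.

Schubert cycles will only be needed to show that our bound is attained. Let
$e_1,\ldots,e_m$ be the standard basis of $F^m$, let $A_j$ be the span of
$e_1,\ldots,e_j$, and set $e_\beta=e_{b_1}\wedge\cdots\wedge e_{b_l}$. The
Schubert cycle $S_\alpha\subset G(l,m)$ consists of the subspaces that have a
basis $w_1,\ldots,w_l$ with $w_i\in A_{a_i}$ for all $i$.

\begin{lemma} \label{cycle}
The cycle $S_\alpha$ contains an affine space of dimension $|\alpha|$, and it
has the same linear span as $\{e_\beta \mid \beta\in G_\alpha\}$.
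\end{lemma}

\begin{proof}
Let $w_i$ be $e_{a_i}$ plus an arbitrary combination of the $a_i-i$ vectors
$e_j$ with $j<a_i$ and $j\ne a_1,\ldots,a_{i-1}$. These bases give an affine
space of dimension $|\alpha|$ in the standard chart $X_\alpha\ne0$ of
$G(l,m)$. For any choice of $w_i\in A_{a_i}$, the expansion of
$w_1\wedge\cdots\wedge w_l$ involves only $e_\beta$ with $\beta\le\alpha$, and
each of these $e_\beta$ is itself a point of $S_\alpha$.
\end{proof}

\section{The Pivots of a Linear Section}
\label{pivots}

In this section $L\subset F^k$ is a subspace of dimension $K$, and we assume
that $Y=G(l,m)\cap\PP(L)$ is non-empty. Let $d$ be the Krull dimension of $Y$,
that is, the largest dimension of a component. We use two facts from dimension
theory. The dimension of $Y$ does not change when the ground field is extended
(\cite{H}, Exercise II.3.20). Over an algebraically closed field, any $d$
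linear forms have a common zero on a projective variety of dimension $d$
(\cite{H}, Theorem I.7.2).

Let $T=(t_{ij})$ be an $(m\times m)$-matrix of independent indeterminates, and
let $\Omega$ be an algebraic closure of the field $F(t_{ij})$. The points of
$Y$ over $\Omega$ are represented by the matrices in
$$\mathcal M=\{M\in\Omega^{l\times m} \mid \operatorname{rank}M=l,\
X(M)\in L\otimes_F\Omega\}.$$
Since $T$ is invertible, $MT$ has rank $l$ for each such $M$.

\begin{defn}
The {\it pivot grid} of $L$ is
$I=\{\pi(MT) \mid M\in\mathcal M\}\subset\Gamma$.
\end{defn}

\begin{prop} \label{key}
The pivot grid has the following properties.
\begin{enumerate}
\item[(i)] It has at most $K$ elements.
\item[(ii)] It contains a point of level at least $d$.
\item[(iii)] It is Borel fixed.
\end{enumerate}
\end{prop}

\begin{proof}
By the Cauchy--Binet formula there are linear forms $\lambda_\beta$ on
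$\Omega^k$ such that $X_\beta(MT)=\lambda_\beta(X(M))$ for all $M$.

(i) For each $\alpha\in I$ choose $M_\alpha\in\mathcal M$ with
$\pi(M_\alpha T)=\alpha$. Order $I$ lexicographically. By (\ref{triangular})
the square matrix
$\bigl(\lambda_\beta(X(M_\alpha))\bigr)_{\alpha,\beta\in I}$ is triangular,
with non-zero diagonal entries. Hence the $X(M_\alpha)$ are linearly
independent vectors of the $K$-dimensional space $L\otimes_F\Omega$.

(ii) The $d$ linear forms
$$h_j=\sum_{|\beta|=j}\lambda_\beta, \qquad 0\le j<d,$$
have a common zero $X(M)$ with $M\in\mathcal M$. Let $\alpha=\pi(MT)$. The
only $\beta\ge\alpha$ of level $|\alpha|$ is $\alpha$ itself. So if
$|\alpha|<d$, then (\ref{triangular}) gives
$h_{|\alpha|}(X(M))=X_\alpha(MT)\ne0$, a contradiction.

(iii) Let $\alpha=\pi(MT)$ with $M\in\mathcal M$, and let $\alpha'$ arise from
$\alpha$ by a step, which lowers an entry $a$ to $a-1$. It suffices to show
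that $\alpha'\in I$. Column $a-1$ of $MT$ lies in the span of the first $a-2$
columns, and column $a$ does not. Interchanging these two columns therefore
moves the pivot from position $a$ to position $a-1$, and leaves the other
pivots in place. In other words $\pi(MTP)=\alpha'$, where $P$ is the matrix of
the transposition $(a-1,a)$.

Interchanging $t_{i,a-1}$ and $t_{i,a}$ for all $i$ defines an
$F$-automorphism of $F(t_{ij})$. Extend it to an automorphism $\sigma$ of the
algebraic closure $\Omega$, and let $\sigma$ act on matrices entry by entry.
Then $\sigma(TP)=T$. Moreover $\sigma(M)\in\mathcal M$, because the equations
of $L$ have coefficients in $F$. A field automorphism preserves linear
dependence of columns, and hence pivots. We conclude that
$$\alpha'=\pi(MTP)=\pi(\sigma(MTP))=\pi(\sigma(M)T),$$
and so $\alpha'\in I$.
\end{proof}

\begin{rem}
Parts (i) and (ii) hold for any invertible matrix $T$, but part (iii) does
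not. If $L$ is spanned by $e_\alpha$ with $|\alpha|>0$, and we replace $T$ by
the identity matrix, we obtain $I=\{\alpha\}$.
\end{rem}

\section{Sections with Maximal Krull Dimension}
\label{Krull}

For $1\le K\le k$, let $d(K)$ be the largest Krull dimension of a component of
$G(l,m)\cap\PP(L)$, as $\PP(L)$ runs through the linear subspaces of
$\PP_F^{k-1}$ of projective dimension $K-1$. We can now prove the result of
Hansen, Johnsen and Ranestad:

\begin{thm} \label{main}
For every field $F$ and all $l$, $m$ and $K$, the number $d(K)$ is the largest
$d\in\{0,\ldots,\delta\}$ with $C(d)\le K$. It is attained by a subspace $L$
of dimension $K$ that is spanned by a Schubert union.
\end{thm}

\begin{proof}
Suppose that $\dim L=K$, and that the section has dimension $d\ge0$. By parts
(ii) and (iii) of Proposition \ref{key}, the pivot grid $I$ contains a point
$\alpha$ of level exactly $d$, together with all of $G_\alpha$. By part (i),
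$$C(d)\le\#G_\alpha\le\#I\le K.$$

Conversely, suppose that $C(d)\le K$, as is the case for $d=0$. Choose
$\alpha$ of level $d$ with $\#G_\alpha\le K$. A Borel fixed set stays Borel
fixed if we add a minimal element of its complement, so $G_\alpha$ lies in a
Borel fixed set $J$ with exactly $K$ elements. By Lemma \ref{cycle} the span
$L$ of the Schubert union $\bigcup_{\beta\in J}S_\beta$ has the basis
$\{e_\beta \mid \beta\in J\}$. Its section contains $S_\alpha$, and so has
dimension at least $d$.
\end{proof}

For $l=2$ the minimum in Definition \ref{cost} is easy to evaluate, and we
obtain Theorem 7.2 of \cite{HJR} in its explicit form. Set
$$c_1(d)=\frac{4dm-3m^2-d^2+13m-7d-12}{2},$$
and
$$c_2(d)=\begin{cases}
(d^2+6d+8)/8 & \text{if $d$ is even,}\\
(d^2+8d+7)/8 & \text{if $d$ is odd.}
\end{cases}$$

\begin{cor} \label{two}
For $G(2,m)$ the number $d(K)$ is the largest $d\in\{0,\ldots,2m-4\}$ with
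$C(d)\le K$, where
$$C(d)=\begin{cases}
d+1 & \text{if } d\le m-2,\\
\min\{c_1(d),c_2(d)\} & \text{if } d\ge m-2.
\end{cases}$$
\end{cor}

\begin{proof}
The grid points of level $d$ are the pairs $(x,y)$ with $y=d+3-x$ and
$$\max\{1,d+3-m\}\le x\le\lfloor d/2\rfloor+1.$$
For such a point
$$\#G_{(x,y)}=\sum_{i=1}^x(y-i)=x(d+3-x)-\frac{x(x+1)}{2}.$$
If $d\le m-2$, then $x=1$ is allowed and gives $d+1$. This is the minimum,
since each $G_{(x,y)}$ meets all the levels $0,\ldots,d$. If $d\ge m-2$, we
use that the expression is concave in $x$. Its minimum is then taken at
$x=d+3-m$ or at $x=\lfloor d/2\rfloor+1$, where the values are $c_1(d)$ and
$c_2(d)$, respectively.
\end{proof}

\begin{exa}
For $G(2,5)$ the values $C(0),\ldots,C(6)$ are $1,2,3,4,6,9,10$. This gives:
\[ \left[
\begin{array}{ccccccccccc}
K:    & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\
d(K): & 0 & 1 & 2 & 3 & 3 & 4 & 4 & 4 & 5 & 6
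\end{array}
\right]\]
\end{exa}

\begin{rem}
The proof covers finite fields $F$, but the points it produces have
coordinates in $\Omega$. It does not address Conjecture 7.4 of \cite{HJR},
which predicts that Schubert unions also maximize the number of $F$-rational
points.
\end{rem}

\end{document}
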